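\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\PP{\mathbb{P}_{n,\alpha}}
\def\EE{\mathbb{E}_{n,\alpha}}
\def\hper{h_{\mathrm{per}}}

\title[Short proofs for random $\Z^d$-SFTs]{Short proofs for random
$\Z^d$-shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allow each pattern on the cube of side $n$ in $\Z^d$, over a finite alphabet
$\cA$, independently with probability $\alpha$. McGoff and Pavlov found the
limiting probability that the resulting shift of finite type is empty, found the
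limits of its entropy and periodic entropy, and showed that it is rarely
nonempty without containing a finite orbit. We give short, self-contained
proofs of these four theorems, including their rates of convergence.

The main step is to count the patterns that have a given number of distinct
subpatterns, which we do with one fixed grid of boxes and a comparison of
volumes. The proof also shows that for all $d$ and all $\alpha<|\cA|^{-1}$, the
random shift is finite with probability exponentially close to one.
\end{abstract}

\maketitle

\section{Introduction}

A $\Z^d$-shift of finite type ($\Z^d$-SFT) is the set of colorings of $\Z^d$
that obey a finite list of local constraints. When $d>1$, such a set can be
nonempty and yet have no finite orbit, and its emptiness is undecidable
\cite{Berger}. To find out how a typical SFT behaves, McGoff \cite{McGoff}
chose the constraints at random and analyzed the case $d=1$. McGoff and Pavlov
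\cite{MP} then treated all dimensions. The aim of this paper is to give simpler
proofs of their theorems.

The model is the following. Fix $d\ge1$ and a nonempty finite alphabet $\cA$,
and write $q=|\cA|$ and $F_n=\{0,\dots,n-1\}^d$. Under the measure $\PP$, each
element of $\cA^{F_n}$ belongs to the random set $\omega$ with probability
$\alpha$, independently of the others. The associated random SFT is
\[
X_\omega=\{x\in\cA^{\Z^d} : x|_{v+F_n}\in\omega \text{ for all } v\in\Z^d\}.
\]
The principal theorem of \cite{MP} expresses the probability of emptiness in
terms of the product
\[
\zeta(t)=\prod_\gamma\bigl(1-t^{|\gamma|}\bigr)^{-1},
\]
taken over all finite orbits $\gamma$ of the shift action on $\cA^{\Z^d}$.

\begin{thm}[\cite{MP}]\label{Thm:Empty}
Write $\cE_n$ for the event $\{X_\omega=\varnothing\}$. Then
\[
\lim_n\PP(\cE_n)=
\begin{cases}
\zeta(\alpha)^{-1} & \text{if } 0\le\alpha<1/q,\\
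0 & \text{if } 1/q\le\alpha\le1.
\end{cases}
\]
If $\alpha\ne1/q$, then $\PP(\cE_n)$ differs from its limit by $O(e^{-\rho n})$
for some $\rho>0$.
\end{thm}

The next theorem locates the topological entropy
\[
h(X)=\lim_k k^{-d}\log|\{x|_{F_k}:x\in X\}|.
\]
We use the convention $h(\varnothing)=0$ and put $\log^+t=\log\max(1,t)$.

\begin{thm}[\cite{MP}]\label{Thm:Entropy}
Given $\alpha\in[0,1]$ and $\epsilon>0$, there is $\rho>0$ such that for all
large $n$,
\[
\PP\bigl(|h(X_\omega)-\log^+(\alpha q)|\ge\epsilon\bigr)\le e^{-\rho n^d}.
\]
\end{thm}

The other two theorems of \cite{MP} concern finite orbits. The periodic entropy
of $X$ is
\[
\hper(X)=\limsup_k k^{-d}\log
|\{x|_{F_k}: x\in X \text{ has finite orbit}\}|,
\]
again taken to be $0$ if there is no such $x$. Thus $0\le\hper\le h$.

\begin{thm}[\cite{MP}]\label{Thm:Exotic}
Write $\cG_n$ for the event that $X_\omega\neq\varnothing$ and all orbits in
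$X_\omega$ are infinite. Then $\PP(\cG_n)\to0$ for every $\alpha\in[0,1]$. If
$\alpha\ne1/q$, then $\PP(\cG_n)=O(e^{-\rho n})$ for some $\rho>0$.
\end{thm}

\begin{thm}[\cite{MP}]\label{Thm:PerEntropy}
Theorem \ref{Thm:Entropy} also holds with $\hper$ in place of $h$.
\end{thm}

Broderick \cite{Broderick} later proved that $X_\omega$ is finite with
probability tending to one when $\alpha$ is less than a certain constant
$\alpha_0(d,q)$. His constant is the critical value $1/q$ for $d=1$, and is
smaller for $d>1$. Our route to Theorems \ref{Thm:Empty} and \ref{Thm:Exotic}
passes through the following statement, which reaches $1/q$ in every dimension.

\begin{thm}\label{Thm:Finite}
Write $\cB_n$ for the event that $X_\omega$ contains an orbit, finite or
infinite, with more than $n/3$ points. If $\alpha<1/q$, then
$\PP(\cB_n)=O(e^{-\rho n})$ for some $\rho>0$. In particular, $X_\omega$ is
finite with probability $1-O(e^{-\rho n})$.
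\end{thm}

Let us compare our argument with the original. The hard part of \cite{MP} is to
show that at most about $q^j$ patterns on a large cube contain exactly $j$
distinct $F_n$-patterns, even when $j$ is only of order $n$. There, a pattern is
encoded by pointers from its repeated parts to their earlier occurrences,
together with the symbols that remain. To keep the pointers few, an economical
cover of the repeated region is built for each pattern. This takes three
covering lemmas, applied in three regions around a skeleton of the cube whose
dimension depends on $j$ \cite[Section 3.4]{MP}.

We keep the encoding by pointers, but attach them to the boxes of a single grid,
which depends on neither the pattern nor $j$. The covering lemmas are then
unnecessary, and the remaining symbols are counted by comparing two volumes. In
addition, a union bound replaces the FKG inequality, and a first moment gives
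the upper bound on entropy. For the lower bound we follow the second moment
strategy of \cite{McGoff,MP} (see also \cite{MP2}), with weights that reduce the
computation to the generating function of a binomial distribution.

Several other ideas are borrowed. The independence of small orbits and the gluing
of periodic patterns come from \cite{MP}. The observation that the windows
containing a first occurrence are themselves first occurrences is standard in
string compression; see Raskhodnikova, Ron, Rubinfeld and Smith \cite{RRRS} and,
for a fixed partition into blocks, Kociumaka, Navarro and Prezza
\cite[Lemma VI.5]{KNP}. Stucky-Mack \cite{StuckyMack} has recently used it to
count words of low complexity. Our grid is a product of one-dimensional
decompositions of Whitney type. What it adds is control of the boundary in any
dimension, with the sharp base $q$.

Section \ref{Sect:Prelim} fixes notation and proves three elementary lemmas.
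Theorems \ref{Thm:Empty}, \ref{Thm:Exotic} and \ref{Thm:Finite} are proved in
Section \ref{Sect:Empty}, and Theorems \ref{Thm:Entropy} and
\ref{Thm:PerEntropy} in Section \ref{Sect:Entropy}. Section
\ref{Sect:Discussion} contains two closing remarks. No result from the cited
papers is assumed in the proofs.

\section{Preliminaries}\label{Sect:Prelim}

If $q=1$, then $X_\omega$ is a single fixed point with probability $\alpha$ and
is empty otherwise, and all five theorems are immediate. From now on we assume
$q\ge2$ and $n\ge3$. Constants may depend on $d$, $q$, $\alpha$ and $\epsilon$,
but never on $n$.

\subsection{Basic notation}

A \emph{pattern} is an element of $\cA^S$ for a finite set $S\subset\Z^d$, and
we identify patterns that differ by a translation. An \emph{$n$-cube} is a
translate of $F_n$, and an \emph{$n$-block} is a pattern on an $n$-cube. A
\emph{configuration} is an element of $\cA^{\Z^d}$. If $u$ is a pattern, a
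configuration, or a set of configurations, then $W_n(u)$ denotes the set of
$n$-blocks that occur in $u$. We call $u$ \emph{allowed} if
$W_n(u)\subset\omega$, so that
\begin{equation}\label{Eqn:Allowed}
\PP(u\text{ is allowed})=\alpha^{|W_n(u)|}.
\end{equation}
For $k\ge n$ and $j\ge1$, let
\[
N_{n,k}^j=\{u\in\cA^{F_k}:|W_n(u)|=j\}.
\]
We order $\Z^d$ lexicographically; this order is invariant under translations.
The standard basis vectors are $e_1,\dots,e_d$.

\subsection{Symbolic dynamical systems}

The shift action is given by $(\sigma^vx)_w=x_{v+w}$, and the orbit of a
configuration $x$ is $\{\sigma^vx:v\in\Z^d\}$. Let $p_j$ be the number of orbits
with exactly $j$ points. The following crude and well-known bounds are enough
for us.

\begin{lemma}\label{Lemma:Orbits}
For all $j\ge1$, we have $q^j/(2j)\le p_j\le j^{d^2}q^j$.
\end{lemma}
\begin{proof}
A point in an orbit of size $j$ is fixed by a subgroup of index $j$. Such a
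subgroup contains $j\Z^d$ and has $d$ generators, so it is determined by $d$
vectors modulo $j$. Hence there are at most $j^{d^2}$ such subgroups, and each
fixes $q^j$ configurations.

For the lower bound, consider configurations that depend only on the first
coordinate. Of the $q^j$ sequences with period $j$, at most
$\sum_{1\le i\le j/2}q^i\le q^j/2$ have a smaller period. The others fall into
orbits of size $j$.
\end{proof}

\subsection{Two simple one-dimensional lemmas}

The first lemma is a weak form of the theorem of Fine and Wilf \cite{FineWilf}.

\begin{lemma}\label{Lemma:FW}
Suppose $y,z\in\cA^\Z$ have periods $a,b\le m$, respectively, and agree at $2m$
consecutive integers. Then $y=z$.
\end{lemma}
\begin{proof}
If they agree at $t-2m,\dots,t-1$, then
\[
y_t=y_{t-a}=z_{t-a}=z_{t-a-b}=y_{t-a-b}=y_{t-b}=z_{t-b}=z_t.
\]
So the agreement spreads to the right, and by symmetry to the left.
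\end{proof}

The second lemma constructs our grid. As a real number $t$ runs through $[0,k)$,
let a window of length $n$ move at a steady rate through its $k-n+1$ integer
positions in $[0,k)$. We want a partition with few pieces such that the window
always contains the whole piece in which $t$ lies.

\begin{lemma}\label{Lemma:Grid}
Let $k\ge n$ and $\theta=(k-n+1)/k$. The real interval $[0,k)$ has a partition
into at most $1+2k\log k/(n-1)$ intervals $[a,b)$ with integer endpoints, each
of which satisfies
\[
[a,b)\subset\lfloor\theta t\rfloor+[0,n)\subset[0,k)
\qquad\text{for all real } t\in[a,b).
\]
\end{lemma}
\begin{proof}
Cut at the points $\lfloor k\theta^i\rfloor$ and $k-\lfloor k\theta^i\rfloor$
for all $i\ge0$. Since $\theta\le e^{-(n-1)/k}$, cuts other than $0$ and $k$
arise only for $1\le i\le k\log k/(n-1)$. This bounds the number of pieces.

Let $[a,b)$ be a piece, and let $i\ge0$ be the largest integer with
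$k\theta^i\ge b$. The cut $\lfloor k\theta^{i+1}\rfloor$ is less than $b$, so it
is at most $a$. Hence $\theta b\le k\theta^{i+1}<a+1$. The cuts are symmetric,
so $[k-b,k-a)$ is also a piece, and therefore $\theta(k-a)<k-b+1$. This
rearranges to $\theta a>b-n$. For $t\in[a,b)$ we conclude that
$b-n\le\lfloor\theta t\rfloor\le a$, which is the first inclusion. The second
holds because $0\le\theta t<k-n+1$.
\end{proof}

\section{Emptiness and finite orbits}\label{Sect:Empty}

Throughout this section $m=\lfloor n/3\rfloor$, and an orbit is \emph{small} if
it has at most $m$ points. In Section \ref{Sect:UB} we show that the small
orbits appear in $X_\omega$ independently, which accounts for the product
$\zeta(\alpha)^{-1}$. In Section \ref{Sect:Periodic} we show that any other
orbit exhibits more than $m$ distinct $n$-blocks inside a cube of side
comparable to $n$. Section \ref{Sect:Count} counts the patterns on such a cube,
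and Section \ref{Sect:EmptyProof} finishes with a union bound.

\subsection{Upper bound on probability of emptiness}\label{Sect:UB}

Call a configuration \emph{tame} if its restriction to every line parallel to a
coordinate axis is periodic with period at most $m$. The period may depend on
the line.

\begin{lemma}\label{Lemma:Tame}
Two tame configurations that agree on $F_n$ are equal.
\end{lemma}
\begin{proof}
Suppose they agree on $\Z^{i-1}\times\{0,\dots,n-1\}^{d-i+1}$. As $n\ge2m$,
Lemma \ref{Lemma:FW} applied to lines in direction $e_i$ shows that they agree
on $\Z^{i}\times\{0,\dots,n-1\}^{d-i}$. Use this for $i=1,\dots,d$.
\end{proof}

Let $\cN_n$ be the event that $X_\omega$ contains no small orbit. It contains
both $\cE_n$ and $\cG_n$, and its probability can be computed exactly, as in
\cite[Section 3.1]{MP}.

\begin{prop}\label{Prop:Small}
For all $\alpha\in[0,1]$, we have
$\PP(\cN_n)=\prod_{|\gamma|\le m}(1-\alpha^{|\gamma|})$.
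\end{prop}
\begin{proof}
If $x$ has a small orbit, then for each $i$ two of the points
$x,\sigma^{e_i}x,\dots,\sigma^{me_i}x$ coincide, so $x$ is tame. By Lemma
\ref{Lemma:Tame}, the map $x\mapsto x|_{F_n}$ is injective on the union of the
small orbits. It sends $\gamma$ onto $W_n(\gamma)$. Hence for small $\gamma$ the
sets $W_n(\gamma)$ are pairwise disjoint and have size $|\gamma|$, and the
events $\{\gamma\subset X_\omega\}$ are independent with probabilities
$\alpha^{|\gamma|}$.
\end{proof}

\subsection{Periodic behavior}\label{Sect:Periodic}

The next lemma is in the spirit of Morse and Hedlund \cite{MorseHedlund}. It
takes the place of \cite[Section 3.2]{MP}; a different passage from local to
global periodicity appears in \cite{Broderick}.

\begin{lemma}\label{Lemma:Periodic}
Let $k\ge2n$, and let $x$ be a configuration such that $|W_n(u)|\le m$ for every
$u\in W_k(x)$. Then the orbit of $x$ is small.
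\end{lemma}
\begin{proof}
We first show that $x$ is tame. Let $z\in\cA^\Z$ be its restriction to a line
parallel to an axis, and let $t\in\Z$. The $m+1$ words $z_s\cdots z_{s+n-1}$
with $t-m\le s\le t$ occupy corresponding edges of $m+1$ consecutive $n$-cubes,
all of which lie in one $k$-cube. So two of these words are equal, say those
starting at $s<s'$. Then $z_s\cdots z_{s'+n-1}$ has period $s'-s\le m$. Since
$s\le t$ and $s'+n>t+2m$, there is a sequence $z^{(t)}\in\cA^\Z$ of period at
most $m$ that agrees with $z$ at $t,\dots,t+2m$. Lemma \ref{Lemma:FW} gives
$z^{(t)}=z^{(t+1)}$ for all $t$. Hence $z=z^{(0)}$, and $x$ is tame.

Now let $O=\{\sigma^vx:v\in F_{m+1}\}$. Its elements are tame, and their
restrictions to $F_n$ belong to $W_n(x|_{F_k})$, so $|O|\le m$ by Lemma
\ref{Lemma:Tame}. For each $i$, two of $x,\sigma^{e_i}x,\dots,\sigma^{me_i}x$
therefore coincide. Thus $x$ has a period at most $m$ in each coordinate
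direction, and $O$ is its entire orbit.
\end{proof}

\subsection{Counting patterns}\label{Sect:Count}

We come to the main estimate.

\begin{prop}\label{Prop:Count}
For every $\lambda>q$ there are an integer $K\ge2$ and a constant $C$ such that
for all $n\ge3$ and $j\ge1$, with $k=Kn$,
\[
|N_{n,k}^j|\le e^{C(\log n)^{d+1}}\lambda^j.
\]
\end{prop}
\begin{proof}
Choose $K\ge 2$ so large that $(1-1/K)^{-d}\log q\le\log\lambda$, and apply
Lemma \ref{Lemma:Grid}. Then $\theta>1-1/K$, and the partition has
$L=O(\log n)$ pieces. Its $d$-fold product divides the real cube $[0,k)^d$ into
$L^d$ boxes $\widehat Q$. The corresponding sets $Q=\widehat Q\cap\Z^d$, which
we also call boxes, partition $F_k$, and $|Q|$ is the volume of $\widehat Q$.

Let $u\in N_{n,k}^j$. Call a set $S\subset F_k$ \emph{fresh} if $u|_S$ has no
earlier occurrence in $u$, that is, if there is no $w>0$ in $\Z^d$ with
$S-w\subset F_k$ and $u_{s-w}=u_s$ for all $s\in S$. A subset of $F_k$ that
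contains a fresh set is fresh. Each block in $W_n(u)$ has exactly one first
occurrence, so the set
\[
V=\{v\in F_{k-n+1}: v+F_n\text{ is fresh}\}
\]
has exactly $j$ elements.

Suppose the box $Q$ is fresh and $t\in\widehat Q$. By Lemma \ref{Lemma:Grid} in
each coordinate, $Q\subset\lfloor\theta t\rfloor+F_n\subset F_k$, where the
floor is taken coordinatewise. Hence $\lfloor\theta t\rfloor\in V$. In other
words, the dilated box $\theta\widehat Q$ lies in $V+[0,1)^d\subset\R^d$. The
dilated boxes are disjoint, so comparing volumes gives
\begin{equation}\label{Eqn:Volume}
\theta^d\sum_{Q\text{ fresh}}|Q|\le j.
\end{equation}

We now encode $u$ in two steps. First, for each box $Q$, record the position of
the first occurrence of $u|_Q$ in $u$. This record takes at most $(k^d)^{L^d}$
values, and it shows which boxes are fresh. Second, record the symbols in the
fresh boxes. Given the first record, the second takes at most $q^{j/\theta^d}$
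values, by \eqref{Eqn:Volume}. The two records determine $u$ by induction along
the lexicographic order: the symbol at each site is either recorded or equal to
the symbol at a known earlier site. Therefore
\[
|N_{n,k}^j|\le k^{dL^d}q^{j/\theta^d}\le e^{C(\log n)^{d+1}}\lambda^j.
\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:Empty}, \ref{Thm:Exotic} and
\ref{Thm:Finite}}\label{Sect:EmptyProof}

\begin{proof}[Proof of Theorem \ref{Thm:Finite}]
Choose $\lambda>q$ with $\alpha\lambda<1$, and take $k=Kn$ from Proposition
\ref{Prop:Count}. On the event $\cB_n$, Lemma \ref{Lemma:Periodic} provides an
allowed pattern $u\in\cA^{F_k}$ with $|W_n(u)|>m$. By \eqref{Eqn:Allowed},
\[
\PP(\cB_n)\le\sum_{j>m}\alpha^j|N_{n,k}^j|
\le e^{C(\log n)^{d+1}}\,\frac{(\alpha\lambda)^{n/3}}{1-\alpha\lambda},
\]
which is exponentially small in $n$. Outside $\cB_n$, the set $X_\omega$ is a
union of small orbits, and so it is finite by Lemma \ref{Lemma:Orbits}.
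\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Empty} and \ref{Thm:Exotic}]
Suppose first that $\alpha\ge1/q$. Proposition \ref{Prop:Small} and Lemma
\ref{Lemma:Orbits} give
\[
\PP(\cE_n\cup\cG_n)\le\PP(\cN_n)
\le\exp\Bigl(-\sum_{j=1}^m\frac{(\alpha q)^j}{2j}\Bigr).
\]
The right side tends to $0$, and it does so faster than exponentially when
$\alpha>1/q$.

Now suppose that $\alpha<1/q$. A nonempty SFT with no small orbit contains an
orbit that is not small, so $\cG_n\subset\cN_n\setminus\cE_n\subset\cB_n$. By
Theorem \ref{Thm:Finite}, both $\PP(\cG_n)$ and $\PP(\cN_n)-\PP(\cE_n)$ are
exponentially small in $n$. Finally, Proposition \ref{Prop:Small} and Lemma
\ref{Lemma:Orbits} give
\[
0\le\PP(\cN_n)-\zeta(\alpha)^{-1}
\le1-\prod_{|\gamma|>m}(1-\alpha^{|\gamma|})
\le\sum_{j>m}j^{d^2}(\alpha q)^j,
\]
and the last sum is exponentially small in $n$ as well.
\end{proof}

\section{Entropy}\label{Sect:Entropy}

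Write $h_0=\log^+(\alpha q)$. We bound $h(X_\omega)$ from above by counting
allowed patterns, and $\hper(X_\omega)$ from below by counting allowed periodic
configurations.

\subsection{Entropy lemmas}

\subsubsection{Upper bound on entropy}

\begin{lemma}\label{Lemma:Upper}
Given $\alpha\in[0,1]$ and $\epsilon>0$, there is $\rho>0$ such that
$\PP(h(X_\omega)\ge h_0+\epsilon)\le e^{-\rho n^d}$ for all large $n$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{Prop:Count} with $\lambda=qe^{\epsilon/2}$. Every element
of $W_k(X_\omega)$ is allowed, so
\[
\EE|W_k(X_\omega)|\le\sum_{j=1}^{k^d}\alpha^j|N_{n,k}^j|
\le k^de^{C(\log n)^{d+1}}e^{(h_0+\epsilon/2)k^d}.
\]
Tiling $F_{\ell k}$ by $k$-cubes shows that
$|W_{\ell k}(X_\omega)|\le|W_k(X_\omega)|^{\ell^d}$ for all $\ell\ge1$. Hence
$h(X_\omega)\ge h_0+\epsilon$ implies
$|W_k(X_\omega)|\ge e^{(h_0+\epsilon)k^d}$. By Markov's inequality, this has
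probability at most $k^de^{C(\log n)^{d+1}}e^{-\epsilon k^d/2}$, and the lemma
follows since $k=Kn$.
\end{proof}

\subsubsection{Lower bound on entropy}

Let $P_k$ be the set of the $q^{k^d}$ configurations fixed by $k\Z^d$, and let
$\psi_k=|P_k\cap X_\omega|$. The first lemma is the gluing argument of
\cite[Lemma 4.3]{MP}.

\begin{lemma}\label{Lemma:Glue}
If $k>n$ and $\psi_k>0$, then
\[
\hper(X_\omega)\ge k^{-d}\log\psi_k-(dn/k)\log q.
\]
\end{lemma}
\begin{proof}
Let $D$ be the set of sites having some coordinate congruent to one of
$0,\dots,n-1$ modulo $k$. Since $|D\cap F_k|\le dnk^{d-1}$, there is a set
$Y\subset P_k\cap X_\omega$ with $|Y|\ge\psi_kq^{-dnk^{d-1}}$ whose elements all
agree on $D$.

Form a configuration by copying, on each tile $kv+F_k$ with $v\in\Z^d$, an
arbitrary element of $Y$. Two sites that lie outside $D$ and in different tiles
differ by more than $n$ in some coordinate. On any $n$-cube, the new
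configuration therefore agrees with a single element of $Y$, and so it belongs
to $X_\omega$. The choices that depend only on $v$ modulo $\ell$ give
$|Y|^{\ell^d}$ points with finite orbits and distinct restrictions to
$F_{\ell k}$. Letting $\ell\to\infty$ yields
$\hper(X_\omega)\ge k^{-d}\log|Y|$.
\end{proof}

In the second moment argument we weight each configuration by the inverse of the
probability that it is allowed. The weighted count is the likelihood ratio of a
planted model, a familiar device in random constraint satisfaction.

\begin{lemma}\label{Lemma:Second}
Suppose $\alpha q>1$. Fix an integer $K\ge3$, and let $r=\lceil n/2\rceil$ and
$k=Kr$. There is $\rho>0$ such that for all large $n$,
\[
\PP\bigl(\psi_k<\tfrac12(\alpha q)^{k^d}\bigr)\le e^{-\rho n^d}.
\]
\end{lemma}
\begin{proof}
Let
\[
Z=q^{-k^d}\sum_{x\in P_k\cap X_\omega}\alpha^{-|W_n(x)|}.
\]
Since $|W_n(x)|\le k^d$ for $x\in P_k$, we have $\psi_k\ge(\alpha q)^{k^d}Z$. By
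\eqref{Eqn:Allowed},
\[
\EE Z=1\qquad\text{and}\qquad
\EE Z^2=q^{-2k^d}\sum_{x,y\in P_k}\alpha^{-|W_n(x)\cap W_n(y)|}.
\]

Fix $x\in P_k$, and choose $y$ uniformly from $P_k$. Partition $F_k$ into $K^d$
cubes of side $r$, and let $T$ be the number of these cubes $R$ for which
$y|_R\in W_r(x)$. The patterns $y|_R$ are independent and uniform, so $T$ is
binomial, with $K^d$ trials and success probability
$\pi=|W_r(x)|q^{-r^d}\le k^dq^{-r^d}$.

For $v\in F_k$, let $S_v=v-(r-1,\dots,r-1)+F_n$. By periodicity, every $n$-block
of $y$ equals $y|_{S_v}$ for some $v\in F_k$. Since $2r-1\le n$, the cube $S_v$
contains the cube $R$ of the partition in which $v$ lies. So
$y|_{S_v}\in W_n(x)$ implies $y|_R\in W_r(x)$, and therefore
$|W_n(x)\cap W_n(y)|\le r^dT$. The mean of $\alpha^{-r^dT}$ is
$(1-\pi+\pi\alpha^{-r^d})^{K^d}$. Averaging over $x$, we obtain
\[
\EE Z^2\le\bigl(1+k^d(\alpha q)^{-r^d}\bigr)^{K^d}.
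\]
As $K$ is fixed and $\alpha q>1$, Chebyshev's inequality gives
\[
\PP(Z<1/2)\le4(\EE Z^2-1)=O\bigl(n^d(\alpha q)^{-(n/2)^d}\bigr).
\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{Thm:Entropy} and \ref{Thm:PerEntropy}}

\begin{proof}
It suffices to show that for some $\rho>0$ the inequalities
\[
h_0-\epsilon<\hper(X_\omega)\le h(X_\omega)<h_0+\epsilon
\]
hold with probability $1-O(e^{-\rho n^d})$, since the implied constant can be
absorbed by decreasing $\rho$. The middle inequality always holds, and Lemma
\ref{Lemma:Upper} handles the last. The first is trivial if $\alpha q\le1$,
because then $h_0=0$.

If $\alpha q>1$, choose $K\ge3$ with $(2d/K)\log q<\epsilon/2$, and let
$k=K\lceil n/2\rceil$. By Lemmas \ref{Lemma:Glue} and \ref{Lemma:Second}, for
some $\rho>0$ and all large $n$, with probability at least $1-e^{-\rho n^d}$ we
have
\[
\hper(X_\omega)\ge\log(\alpha q)-k^{-d}\log2-(2d/K)\log q>h_0-\epsilon.
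\qedhere
\]
\end{proof}

\section{Discussion}\label{Sect:Discussion}

We end with a comment on the grid and one on the limits of Theorem
\ref{Thm:Finite}.

\begin{rmk}
For \eqref{Eqn:Volume} to hold, the boxes have to become thin near the boundary
of $F_k$, where few $n$-cubes contain them. A Whitney decomposition into cubes
would do this with on the order of $n^{d-1}$ pieces when $d>1$. That is too many
pointers, since the union bound begins at $j\approx n/3$. In the product grid, a
box is thin only in the directions in which it is close to the boundary. This
brings the number of pieces down to $O((\log n)^d)$ and treats faces of all
dimensions at once.
\end{rmk}

\begin{rmk}
The exponential rate in Theorem \ref{Thm:Finite} is of the right order for
$\alpha>0$ and $q\ge2$. Indeed, the configuration that has one symbol on the
half-space $v_1<0$ and another on $v_1\ge0$ has an infinite orbit and exactly
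$n+1$ distinct $n$-blocks. So $X_\omega$ is infinite with probability at least
$\alpha^{n+1}$. The constant $1/q$ is also optimal, by Theorem
\ref{Thm:Entropy}. Our argument does not determine the probability that
$X_\omega$ is finite at the critical value $\alpha=1/q$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Berger}
R.~Berger, \emph{The undecidability of the domino problem},
Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Broderick}
R.~Broderick, \emph{Finite orbits in random subshifts of finite type},
arXiv:1506.02600.

\bibitem{FineWilf}
N.~J. Fine and H.~S. Wilf, \emph{Uniqueness theorems for periodic functions},
Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem{KNP}
T.~Kociumaka, G.~Navarro and N.~Prezza, \emph{Towards a definitive
compressibility measure for repetitive sequences}, arXiv:1910.02151.

\bibitem{McGoff}
K.~McGoff, \emph{Random subshifts of finite type},
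Ann. Probab. \textbf{40} (2012), 648--694.

\bibitem{MP}
K.~McGoff and R.~Pavlov, \emph{Random $\Z^d$-shifts of finite type},
arXiv:1408.4086.

\bibitem{MP2}
K.~McGoff and R.~Pavlov, \emph{Factor maps and embeddings for random $\Z^d$
shifts of finite type}, arXiv:1705.00042.

\bibitem{MorseHedlund}
M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics},
Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{RRRS}
S.~Raskhodnikova, D.~Ron, R.~Rubinfeld and A.~Smith, \emph{Sublinear algorithms
for approximating string compressibility}, Algorithmica \textbf{65} (2013),
685--709.

\bibitem{StuckyMack}
N.~Stucky-Mack, \emph{Counting words of polynomially bounded complexity},
arXiv:2611.35538.

\end{thebibliography}

\end{document}
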